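\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
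\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\de}{\partial}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\END}{\mathcal{E}nd}

\title[Semiregularity maps of Lie pairs on obstructions]{The values of semiregularity maps of Lie pairs on obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the semiregularity theorem of Bandiera, Lepri and Manetti to coherent modules and to arbitrary infinitesimal families of Lie pairs $(\sL,\sA)$. We then study its degeneration hypothesis. For locally free modules over a fixed pair, the values of the first semiregularity map on obstructions are exactly the Leray differentials of traces of triple products of extensions. When $\sL/\sA$ has rank one, this replaces degeneration by a necessary and sufficient condition. The condition fails for a Lie algebra of dimension four, and for a smooth fibration of a projective threefold over a curve.
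\end{abstract}

\maketitle

\section{Introduction}

Let $(\sL,\sA)$ be a Lie pair, that is, an inclusion of Lie algebroids $\sA\subset\sL$ with locally free quotient, on a smooth separated scheme $X$ of finite type over a field $\K$ of characteristic $0$. The powers $\sG_p$ of the kernel of $\Omega^*(\sL)\to\Omega^*(\sA)$ form the Leray filtration, whose spectral sequence has first page $E_1^{p,q}=\HH^q(\sA;\bigwedge^p(\sL/\sA)^\vee)$. To a locally free $\sA$-module $\sE$, Bandiera, Lepri and Manetti \cite{BLM} attach the maps
\[ \Ext^2_{\sA}(\sE,\sE)\xrightarrow{\ \tau_k\ }E_1^{k,k+2}\xrightarrow{\ i_k\ }\HH^{2k+2}\left(X,\frac{\Omega^*(\sL)}{\sG_{k+1}}\right),\qquad
\tau_k(x)=\frac{1}{k!}\Tr(\At_{\sL/\sA}(\sE)^kx).\]
Their main result \cite[Thm.~8.2]{BLM} says that $i_k\tau_k$ vanishes on the obstructions to deforming $\sE$. The same then holds for the semiregularity map $\tau_k$ if the spectral sequence degenerates at $E_1$.

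The pair $(\Theta_X,0)$ gives back the maps of Bloch \cite{Bloch} and Buchweitz--Flenner \cite{BF}, about which more is known. There $\sE$ may be any coherent sheaf \cite{ChS,Pri}, and Pridham \cite{Pri} proved that, when $X$ also moves, the image of the obstruction detects whether the Chern character stays in the Hodge filtration. For a noncommutative version see \cite{Perry}.

This paper has two aims. The first is to prove the theorem in this stronger form for all Lie pairs. We define $\tau_k$ for every \emph{coherent} $\sA$-module $\sF$, we let the whole triple $(X,\sL,\sA)$ vary over an Artin ring, and we show that:
\begin{enumerate}
\item the obstruction to lifting a deformation of $\sF$ is sent by $i_k\tau_k$ to a class whose image in the cohomology of the family is the horizontal extension of $\ch_{k+1}(\sF)$ modulo $\sG_{k+1}$ (Theorem~\ref{thm.family});
\item if $i_k\tau_k$ is injective and a base change condition holds, then $\sF$ deforms with the pair if and only if $\ch_{k+1}(\sF)$ stays in the Leray filtration (Corollary~\ref{cor.variational}).
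\end{enumerate}
The theorem of \cite{BLM} is the case of a constant family and a locally free module.

The second aim is to understand $\tau_k$ itself when the spectral sequence does not degenerate. Fix the pair, and let $\Ob_k\subset E_1^{k,k+2}$ be the set of values of $\tau_k$ on all the obstructions of all locally free $\sA$-modules. Let $T_k\subset E_1^{k,k+3}$ be the span of the classes
\begin{equation}\label{eq.T}
\frac{1}{k!}\Tr(\At_{\sL/\sA}(\sE_0)^k\,y_3y_2y_1),\qquad y_i\in\Ext^1_{\sA}(\sE_{i-1},\sE_i),
\end{equation}
where $\sE_0=\sE_3,\sE_1,\sE_2$ are locally free $\sA$-modules. Thus $T_0\subset\HH^3(\sA)$ does not depend on $\sL$, and it contains every product of three classes of $\HH^1(\sA)$. With no assumption on the pair or on $\K$, we prove that:
\begin{enumerate}\setcounter{enumi}{2}
\item $\Ob_1=d_1(T_0)$, and $d_1(T_{k-1})\subset\Ob_k$ for every $k\ge1$ (Theorem~\ref{thm.main});
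\item if $\sL/\sA$ has rank one, then all the maps $\tau_k$ annihilate the obstructions of all locally free modules if and only if $d_1(T_0)=0$;
\item for a pair of Lie algebras, $\Ob_1$ is the whole kernel of $i_1$ (Corollary~\ref{cor.point}).
\end{enumerate}
It follows that the degeneration hypothesis cannot be removed for any $k\ge1$, not even for the pair $(\Theta_X,\Theta_f)$ of a smooth morphism $f$ of complex projective manifolds. Our Example~\ref{ex.kodaira} also shows that the degeneration asserted for these pairs in \cite[Example~5.4]{BLM} does not hold in general; the main theorem of \cite{BLM} does not depend on that assertion. For $k\ge2$ we do not determine $\Ob_k$, and we only have $d_1(T_{k-1})\subset\Ob_k\subset\ker i_k$.

For (1) we use Jouanolou's device to make $X$ affine, after which Quillen's superconnections \cite{Qu} take the place of simplicial connections and $L_\infty$ morphisms. The hard part of (3) is to produce obstructed deformations. We obtain them, non-explicitly, by extending Goodwillie's theorem on relative $K$-theory \cite{Goo} to representations of certain non-reductive groups; linearly reductive groups are treated by Elmanto and Sosnilo \cite{ES}. The link between semiregularity and cyclic homology is due to Pridham \cite{Pri}, and the idea of using $K$-theory to find modules with prescribed Chern character appears in the work of Roberts and Srinivas \cite{RS}.

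\subsection{Notation}
For Lie algebroids, their modules and their cohomology we keep the conventions of \cite{BLM}; in particular $E_1^{p,q}=\HH^{p+q}(X,\sG_p/\sG_{p+1})$ by \cite[Lemma~5.3]{BLM}. We assume $X$ connected. The groups $\Ext_{\sA}$ are taken among sheaves of modules over the enveloping algebra $U(\sA)$, and coherent means coherent over $\Oh_X$. Artin rings are local algebras over the ground field, with the same residue field. A small extension is a surjection $B'\to B$ of Artin rings whose kernel $J$ satisfies $\fm_{B'}J=0$. We normalise $\ch_p$ as the class of $\Tr(R^p)/p!$, where $R$ is a curvature. On graded modules, $\Tr$ is the supertrace.

\bigskip
\section{Affine models of Lie pairs}

A \emph{family of Lie pairs} over an Artin ring $C$ consists of a smooth separated $C$-scheme of finite type $X_C$ and a $C$-linear Lie pair $(\sL_C,\sA_C)$ on it, with anchor in $\Theta_{X_C/C}$. Base change along $C\to B$ is indicated by the subscript $B$, and the closed fibre is $(X,\sL,\sA)$.

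\begin{definition}
An \emph{affine model} of $X_C$ is a morphism $\pi\colon Y_C\to X_C$, with $Y_C$ affine, which is Zariski locally on the target a projection $V\times\mathbb{A}^n\to V$.
\end{definition}

Affine models exist. By the Jouanolou--Thomason theorem \cite[Prop.~4.4]{We}, there is an affine torsor $Y\to X$ under a vector bundle. As $Y$ is affine and $X_C$ is smooth, this map lifts to a $C$-morphism $Y\times\Spec C\to X_C$, and local trivialisations are obtained by lifting the fibre coordinates. The fibre product of two affine models is again one.

The sheaf $\pi^!\sL_C=\pi^*\sL_C\times_{\pi^*\Theta_{X_C/C}}\Theta_{Y_C/C}$ is a Lie algebroid, locally the product of $\sL_C$ and $\Theta_{\mathbb{A}^n}$. We get a Lie pair $(\pi^!\sL_C,\pi^!\sA_C)$, and $\pi^*$ takes $\sA_C$-modules to $\pi^!\sA_C$-modules.

\begin{lemma}\label{lem.model}
Pull-back to an affine model induces isomorphisms on relative de Rham cohomology, on the hypercohomology of every $\sG_p/\sG_q$, and on $\Ext^*_{\sA}(\sF,\sM)$ for all coherent $\sA$-modules $\sF,\sM$.
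\end{lemma}

\begin{proof}
Each map comes from a morphism of complexes of sheaves on $X$, so we may assume that $\pi$ is a projection with affine base and fibre coordinates $t_1,\dots,t_n$. In the first two cases the complex is tensored with the polynomial de Rham complex of $\mathbb{A}^n$, and the Poincar\'e lemma applies. In the third, resolving $\sF$ by free $U(\sA)$-modules of finite rank, we may replace $\sF$ by $U(\sA)$. The module $\pi^*U(\sA)$ is the quotient of $U(\pi^!\sA)$ by the left ideal generated by the $\de/\de t_i$. Its Koszul resolution shows that the target is computed by $\sM\otimes_{\K}\Omega^*(\mathbb{A}^n)$, and we conclude in the same way.
\end{proof}

\begin{remark}\label{rem.descent}
By the statement on $\Ext^0$ and $\Ext^1$, the functor $\pi^*$ is fully faithful on locally free $\sA$-modules, and its essential image is closed under extensions. A deformation of $\pi^*\sE$ over $B$, in the constant family, is an iterated extension of copies of $\pi^*\sE$ with an action of $B$. It is therefore the pull-back of a deformation of $\sE$.
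\end{remark}

\bigskip
\section{Atiyah classes of coherent modules}

Let $\Omega$ be a commutative DG-algebra living in finitely many non-negative degrees, and let $Q$ be a bounded above graded projective $\Omega^0$-module. A \emph{superconnection} is an operator $D$ of degree $1$ on $\Omega\otimes_{\Omega^0}Q$ satisfying the Leibniz rule. When $D^2=0$ it defines a DG-module.

Suppose that $D^2=0$, and that $\Omega=\Omega'/I$ for a DG-algebra $\Omega'$ of the same kind and a DG-ideal with $I^2=0$. By projectivity, $(Q,D)$ lifts to a superconnection $(Q',D')$ over $\Omega'$. Its square is a closed $\Omega$-linear map $\kappa\colon\Omega\otimes Q\to I\otimes Q$ of degree $2$.

\begin{lemma}\label{lem.kappa}
Up to homotopy, $\kappa$ is independent of the lifting and commutes with morphisms of DG-modules.
\end{lemma}

\begin{proof}
Lift a morphism $g\colon\Omega\otimes Q_1\to\Omega\otimes Q_2$ to an $\Omega'$-linear map $g'$. Then $h=D_2'g'-g'D_1'$ is $\Omega'$-linear, takes values in $I\otimes Q_2$, and satisfies $D_2'h+hD_1'=D_2'^2g'-g'D_1'^2$. Independence is the case $g=\Id$.
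\end{proof}

Assume for the moment that $X$ is affine, and identify quasi-coherent sheaves with their global sections. Let $\sF_B$ be a coherent $\sA_B$-module, flat over $B$, with closed fibre $\sF$. Choose a resolution $Q\to\sF_B$ by $\sA_B$-modules that are projective over $\Oh_{X_B}$, for instance by free $U(\sA_B)$-modules. Its standard complex $\Omega^*(\sA_B)\otimes Q$ is a DG-module as above. By Rinehart's resolution $U(\sA_B)\otimes\bigwedge^*\sA_B$ of $\Oh_{X_B}$ \cite{Ri}, the Hom complexes between such DG-modules compute $\Ext_{\sA_B}$. In particular, two choices of $Q$ give canonically homotopy equivalent DG-modules.

\begin{lemma}\label{lem.finite}
Let $E\to\sF_B$ be a finite resolution by finitely generated projective $\Oh_{X_B}$-modules. There is a flat superconnection on $\Omega^*(\sA_B)\otimes E$ which makes it homotopy equivalent to $\Omega^*(\sA_B)\otimes Q$.
\end{lemma}

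\begin{proof}
This is homotopy transfer, cf. \cite{AC}. The cone of $\Id_E$ embeds, split in each degree over $\Oh_{X_B}$, into a contractible complex of free $U(\sA_B)$-modules. After adding this complex to $Q$, we have a degreewise split injective homotopy equivalence $i\colon E\to Q$. It extends to an $\Oh_{X_B}$-linear contraction $(i,p,h)$ with $pi=\Id$ and $ph=hi=h^2=0$.

Extend these maps $\Omega^*(\sA_B)$-linearly, and apply the perturbation lemma to the connection $\nabla$ of $Q$. The series are finite because $\nabla$ raises the form degree. In each of their terms, every $\nabla$ lies between two of the maps $i,p,h$, and the composite of these two vanishes except in the term $p\nabla i$ of the new differential. Hence $p\nabla i$ satisfies the Leibniz rule and all the other terms are $\Omega^*(\sA_B)$-linear.
\end{proof}

Such a resolution $E$ exists because $X$ is smooth and $\sF_B$ is flat. We call the resulting DG-module a \emph{finite model} of $\sF_B$. On a finite model of $\sF$ the supertrace gives maps $\Tr\colon\Ext^n_{\sA}(\sF,\sM\otimes\sF)\to\HH^n(\sA;\sM)$, for $\sM$ a locally free $\sA$-module. They are independent of the model, since $\Tr$ is a chain map vanishing on commutators.

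\begin{definition}
The \emph{Atiyah class} $\At_{\sL/\sA}(\sF)\in\Ext^1_{\sA}(\sF,(\sL/\sA)^\vee\otimes\sF)$ is the class of $\kappa$ for the surjection $\Omega^*(\sL)/\sG_2\to\Omega^*(\sA)$. The \emph{semiregularity maps} of $\sF$ are
\[\tau_k\colon\Ext^n_{\sA}(\sF,\sF)\to E_1^{k,k+n},\qquad\tau_k(x)=\frac{1}{k!}\Tr(\At_{\sL/\sA}(\sF)^kx).\]
When $X$ is not affine, they are defined on an affine model by means of Lemma~\ref{lem.model}.
\end{definition}

The constructions commute with pull-back to the fibre product of two affine models, so the choice of the model is irrelevant. If $\sF$ is locally free we can take $Q=E=\sF$, and we recover the definitions of \cite{BLM,CSX}. Atiyah classes of flat superconnections on smooth manifolds are studied in \cite{BL}.

\bigskip
\section{Semiregularity maps in families}

Let $B'\to B$ be a small extension of Artin rings over $C$, with kernel $J$, and let $\sF_B$ be a $B$-flat coherent $\sA_B$-module with closed fibre $\sF$. As for modules over any flat sheaf of algebras (see \cite{Low}), there is a class
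\[\ob(\sF_B)\in\Ext^2_{\sA_B}(\sF_B,\sF\otimes_{\K}J)=\Ext^2_{\sA}(\sF,\sF)\otimes_{\K}J\]
which is zero if and only if $\sF_B$ lifts to a $B'$-flat $\sA_{B'}$-module. Up to sign, it is the $2$-extension obtained by applying $-\otimes_{B'}B$ to an exact sequence $0\to\mathcal{K}\to\mathcal{Q}\to\sF_B\to0$ of $\sA_{B'}$-modules with $\mathcal{Q}$ flat over $B'$. It therefore commutes with pull-back to an affine model.

On an affine scheme, $\ob(\sF_B)$ is represented by the square of a lifting of the differential of a free $U(\sA_B)$-resolution, and this fixes our sign. In other words, it is the class of $\kappa$ for $\Omega^*(\sA_{B'})\to\Omega^*(\sA_B)$. By Lemma~\ref{lem.kappa} it may be computed on a finite model.

The Gauss--Manin isomorphism $H^*_{dR}(X_B/B)\cong H^*_{dR}(X)\otimes B$ is the one given by Lemma~\ref{lem.model} for an affine model of the form $Y\times\Spec B$. We denote by
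\[\gamma_k(\sF)_B\in\HH^{2k+2}\left(X_B,\Omega^*(\sL_B)/\sG_{k+1}\right)\]
the image of $\ch_{k+1}(\sF)\otimes1$ under the map induced by the anchor. It is compatible with base change, and it vanishes exactly when the image of the horizontal Chern character in $\HH^{2k+2}(\sL_B)$ comes from $\sG_{k+1}$.

\begin{theorem}\label{thm.family}
For every family of Lie pairs, every $\sF_B$ as above and every $k\ge0$, we have
\[j\big(i_k\tau_k(\ob(\sF_B))\big)=\gamma_k(\sF)_{B'},\]
where $j\colon\HH^{2k+2}(X,\Omega^*(\sL)/\sG_{k+1})\otimes J\to\HH^{2k+2}(X_{B'},\Omega^*(\sL_{B'})/\sG_{k+1})$ is induced by $J\subset B'$.
\end{theorem}

\begin{proof}
We may assume that $X$ is affine and $X_{B'}=X\times\Spec B'$. Take a finite model of $\sF_B$. Its underlying graded projective module is isomorphic to $E\otimes B$, where $E$ is a resolution of $\sF$. Lift its superconnection along the surjection $\Omega^*(\sL_{B'})\to\Omega^*(\sA_B)$ to a superconnection $D$ on $E\otimes B'$, and put $R=D^2$. We compute the class of $\Tr(R^{k+1})/(k+1)!$ modulo $\sG_{k+1}$ in two ways.

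The restriction of $R$ to $\sA_{B'}$ has coefficients in $J$ and represents $\ob(\sF_B)$. Extend it to a form $\omega$ on $\sL_{B'}$ with coefficients in $J$, and write $R=R_1+\omega$. Then $R_1\in\sG_1\otimes\End(E)$, and its reduction modulo $\fm_{B'}$ and $\sG_2$ represents the Atiyah class of $\sF$. Since $J^2=0$,
\[\frac{\Tr(R^{k+1})}{(k+1)!}\equiv\frac{\Tr(R_1^k\omega)}{k!}\pmod{\sG_{k+1}}.\]
Since $\fm_{B'}J=0$, the right side represents $j(i_k\tau_k(\ob(\sF_B)))$.

On the other hand, along a segment $D_t$ of superconnections we have
\[\frac{d}{dt}\Tr(R_t^{k+1})=(k+1)\,d\Tr(\dot D_tR_t^k),\]
so the class depends only on the graded module $E\otimes B'$. We may thus replace $D$ by the connection induced, through the anchor, by the $B'$-linear extension of ordinary connections on the modules $E^i$. This gives the image of $\sum_i(-1)^i\ch_{k+1}(E^i)\otimes1$, which is $\gamma_k(\sF)_{B'}$.
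\end{proof}

Taking $J=0$, we see that $\gamma_k(\sF)_B=0$ whenever $\sF$ extends over $B$. In particular $\gamma_k(\sF)_{\K}=0$.

\begin{corollary}\label{cor.constant}
For a fixed Lie pair, $i_k\tau_k$ annihilates every obstruction to deformations of every coherent $\sA$-module.
\end{corollary}

\begin{proof}
Here $C=\K$, so $j$ is injective and $\gamma_k(\sF)_{B'}=\gamma_k(\sF)_{\K}\otimes1=0$.
\end{proof}

\begin{corollary}\label{cor.variational}
Consider a family of Lie pairs over $C$, a coherent $\sA$-module $\sF$, and a set $\Sigma$ of non-negative integers such that $(i_k\tau_k)_{k\in\Sigma}$ is injective on $\Ext^2_{\sA}(\sF,\sF)$. Assume that
\[\HH^{2k+1}(X_C,\Omega^*(\sL_C)/\sG_{k+1})\to\HH^{2k+1}(X,\Omega^*(\sL)/\sG_{k+1})\]
is surjective for $k\in\Sigma$. Then $\sF$ extends to a $C$-flat $\sA_C$-module if and only if $\gamma_k(\sF)_C=0$ for every $k\in\Sigma$.
\end{corollary}

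\begin{proof}
Necessity has just been observed. For $k\in\Sigma$ and a finite $C$-module $M$, let $H(M)$ be the hypercohomology in degree $2k+1$ of $(\Omega^*(\sL_C)/\sG_{k+1})\otimes_CM$. The functor $H$ is half exact, so $H(C)\otimes_CM\to H(M)$ is surjective by induction on the length of $M$. Hence $H(B')\to H(B)$ is surjective and $j$ is injective, for every small extension of quotients of $C$. If the classes $\gamma_k(\sF)_C$ vanish, Theorem~\ref{thm.family} shows that all the successive obstructions are zero.
\end{proof}

\bigskip
\section{Characteristic maps}\label{sec.char}

From now on the Lie pair is fixed. Differential forms are global forms on a fixed affine model, and we omit $\pi^*$ and $\pi^!$ from the notation.

Let $P=G\ltimes U$ be an algebraic group over $\K$, with $G=\prod_iGL_{m_i}$ and $U$ unipotent, and let $\fp=\fg\ltimes\fu$ be its Lie algebra. Representations are rational and finite dimensional. By \cite{Ho1}, $H^*(P,W)$ is the cohomology of the Chevalley--Eilenberg complex $\CE^n(W)=\Hom_G(\bigwedge^n\fu,W)$, with differential $\delta$. We view $S^k\fp^\vee$ as the space of homogeneous polynomials of degree $k$ on $\fp$, and define
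\begin{align*}
t_k&\colon\CE^n(\End W)\to\CE^n(S^k\fp^\vee),&t_k(x)(u_1,\dots,u_n)(p)&=\tfrac{1}{k!}\Tr\big(\rho(p)^kx(u_1,\dots,u_n)\big),\\
\de&\colon\CE^{n+1}(S^{k-1}\fp^\vee)\to\CE^{n}(S^k\fp^\vee),&(\de z)(u_1,\dots,u_n)(p)&=z(p_{\fu},u_1,\dots,u_n)(p).
\end{align*}
Here $\rho$ is the action on $W$, and $p_{\fu}$ is the component of $p$ in $\fu$. The operator $\delta+\de$ is the differential of the Weil algebra of $\fp$ relative to $G$. Both $t_k$ and $\de$ pass to cohomology.

Given locally free $\sA$-modules $\sE_i$ of ranks $m_i$ on $X$, every representation $W$ of $G$ has an associated locally free $\sA$-module $(\underline W,\nabla)$.

\begin{definition}
A \emph{$P$-structure} is a choice of such modules $\sE_i$, together with a form $\theta\in\Omega^1(\sA)\otimes\underline{\fu}$ satisfying $\nabla\theta+\frac12[\theta,\theta]=0$.
\end{definition}

A representation $W$ of $P$ then gives a module $W_\theta=(\underline W,\nabla+\rho(\theta))$. It descends to $X$ by Remark~\ref{rem.descent}, because $W$ is an iterated extension of representations on which $U$ acts trivially. The substitution $z\mapsto z(\theta,\dots,\theta)/n!$ is a morphism of complexes, and induces maps
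\[\chi\colon H^n(P,W)\to\HH^n(\sA;W_\theta)\]
compatible with cup products. The next lemma is a version of the characteristic homomorphism of Kamber and Tondeur \cite{KT}.

\begin{lemma}\label{lem.char}
A $P$-structure gives linear maps $\chi_k\colon H^n(P,S^k\fp^\vee)\to E_1^{k,k+n}$ such that
\[\chi_kt_k=\tau_k\chi,\qquad\chi_k\de=d_1\chi_{k-1}.\]
\end{lemma}

\begin{proof}
Extend the connections of the $\sE_i$ to $\sL$-connections, with curvature $\Phi_{\fg}\in\Omega^2(\sL)\otimes\underline{\fg}$, and extend $\theta$ to $\tilde\theta\in\Omega^1(\sL)\otimes\underline{\fu}$. Put $\Phi_{\fu}=\nabla\tilde\theta+\frac12[\tilde\theta,\tilde\theta]$ and $\Phi=\Phi_{\fg}+\Phi_{\fu}$. Then $\Phi\in\sG_1\otimes\underline{\fp}$, and the Bianchi identity reads $\nabla\Phi=-[\tilde\theta,\Phi]$. For $z\in\CE^n(S^k\fp^\vee)$ set
\[w(z)=\frac{1}{n!}z(\tilde\theta,\dots,\tilde\theta)(\Phi)\in\sG_k.\]
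As $z$ is $G$-invariant, the formulas for $\nabla\tilde\theta$ and $\nabla\Phi$ give $dw(z)=w(\delta z)+w(\de z)$. Thus $w$ induces a morphism of complexes to $\sG_k/\sG_{k+1}$. This defines $\chi_k$ and proves the second identity. The first holds because $\rho(\Phi)$ is the curvature of $\nabla+\rho(\tilde\theta)$, and so represents $\At_{\sL/\sA}(W_\theta)$.
\end{proof}

Let $B'\to B$ be a small extension with kernel $J$, and let $s\colon B\to B'$ be a linear section with $s(1)=1$. Let $M$ be a representation of $P$ on a free $B$-module, with closed fibre $W$. Since $G$ is reductive, we may identify $M$ with $W\otimes B$ as a representation of $G$ over $B$. If $\rho_B\colon\fp\to\End(W)\otimes B$ is the action, the formula
\begin{equation}\label{eq.o}
o(M)(p_1,p_2)=[s\rho_B(p_1),s\rho_B(p_2)]-s\rho_B([p_1,p_2])
\end{equation}
vanishes for $p_1\in\fg$ and defines a cocycle in $\CE^2(\End W)\otimes J$. The module $M_\theta$ is a deformation of $W_\theta$ over $B$. The connection $\nabla+s\rho_B(\theta)$ has curvature $\frac12o(M)(\theta,\theta)$, and therefore
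\begin{equation}\label{eq.obchi}
\ob(M_\theta)=\chi(o(M)).
\end{equation}

\bigskip
\section{Infinitesimal $K$-theory of representations}

In this section and in the next the ground field is $\Q$, and $P=G\ltimes U$ is a group as above, defined over $\Q$. We fix an Artin ring $B$.

We use the following known facts on small DG-categories. Rational non-connective $K$-theory and negative cyclic homology are Morita invariant, they take exact sequences of DG-categories to fibre sequences, and they are related by a natural Chern character $\ch\colon K_{\Q}\to HN$ \cite{Ke,CT}. By Goodwillie's theorem, the fibre $K^{\inf}$ of $\ch$ takes every surjection of associative $\Q$-algebras with nilpotent kernel to an equivalence \cite{Goo}, \cite[Section~3]{LT}. Hence
\[\Psi(\sD)=\operatorname{fibre}\big(K^{\inf}(\sD\otimes B)\to K^{\inf}(\sD)\big)\]
is Morita invariant, takes exact sequences to fibre sequences, and vanishes when $\sD$ is an algebra concentrated in degree $0$.

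\begin{lemma}\label{lem.torsion}
Let $\Lambda$ be a left Noetherian $\mathbb{Z}^d$-graded algebra whose finitely generated graded modules have finite projective dimension. Let $z_1,\dots,z_n$ be homogeneous elements such that $z_i$ is central modulo $I_{i-1}=(z_1,\dots,z_{i-1})$. Denote by $\sT(\Lambda,I_n)$ the category of finitely generated graded modules killed by a power of $I_n$. Then $\Psi(D^b\sT(\Lambda,I_n))=0$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. For $n=0$, the derived category is Morita equivalent to the linear category $\mathcal{P}$ formed by the shifts of the graded module $\Lambda$. Let $N$ be the non-unital algebra given by the direct sum of the Hom spaces of $\mathcal{P}$. It is an idempotent ideal of $\Q\oplus N$, and a direct sum of projective modules generated by idempotents. So $\mathcal{P}\to\Q\oplus N\to\Q$ gives an exact sequence of categories of perfect complexes, and $\Psi(\mathcal{P})=0$; cf. \cite{ES}.

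Let $n>0$, and put $I=I_{n-1}$, $z=z_n$. In a left Noetherian ring, an ideal generated by a centralising sequence has the Artin--Rees property \cite[Thm.~4.2.7]{MR}. For $I$ this says that, given finitely generated modules $M'\subset M$, we have $I^mM\cap M'\subset IM'$ for some $m$; the same holds for $I_n$.

Let $S$ be the multiplicative set of elements $z^e+i$, where $e\ge0$ and $i\in I$ is homogeneous of degree $e\deg z$. We claim that $S$ is a left Ore set. For any module $M$, the images of the submodules $I_jM$, $j<n$, filter $IM/I^2M$, and multiplication by $z_j$ is a $\Lambda$-linear surjection from $M/IM$ onto the $j$th quotient. Iterating, we see that if $z$ is nilpotent on $M/IM$, then it is nilpotent on every $M/I^mM$. Apply this to $M=\Lambda/\Lambda\sigma$, with $\sigma\in S$, and let $a\in M$ be homogeneous. For suitable $m$ and $e$ we obtain
\[z^ea\in I^mM\cap\Lambda a\subset Ia.\]
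Taking homogeneous components, we find an element of $S$ that kills $a$. An arbitrary element of $M$ is killed by treating its components one after the other, and the claim follows.

As $\Lambda$ is Noetherian, the graded ring of fractions $\Lambda'=S^{-1}\Lambda$ exists. Together with $z_1,\dots,z_{n-1}$ it satisfies the hypotheses of the lemma; put $I'=\Lambda'I$. On a module killed by $I$, the elements of $S$ act as powers of the central element $z$. Hence the $S$-torsion objects of $\sT(\Lambda,I)$ are those of $\sT(\Lambda,I_n)$. Every object of $\sT(\Lambda',I')$ is the localisation of a finitely generated graded $\Lambda$-submodule, which is killed by a power of $I$. Thus $\sT(\Lambda',I')$ is the Serre quotient $\sT(\Lambda,I)/\sT(\Lambda,I_n)$.

Finally, if $M'\subset M$ and $M'$ is killed by a power of $I_n$, the Artin--Rees property shows that $M'$ injects into $M/I_n^mM$ for large $m$. This is the condition under which, by \cite[1.15]{Ke}, the sequence
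\[D^b\sT(\Lambda,I_n)\to D^b\sT(\Lambda,I)\to D^b\sT(\Lambda',I')\]
is exact. By induction $\Psi$ vanishes on the last two terms, and hence on the first.
\end{proof}

For a finite dimensional associative algebra $R$, consider the exact category of representations of $P$ on finitely generated projective right $R$-modules. Let $\sD_P(R)$ be its bounded derived DG-category, and put $\sD_P=\sD_P(\Q)$.

\begin{lemma}\label{lem.morita}
The functor $\sD_P\otimes R\to\sD_P(R)$, $W\mapsto W\otimes R$, is a Morita equivalence, and the group $K_0$ of these categories is generated by the classes of representations.
\end{lemma}

\begin{proof}
The groups $H^n(P,\Hom_R(M,M'))$ form a $\delta$-functor of $M'$. Each class of positive degree is killed by the inclusion $M'\subset W\otimes M'$, for a large enough subrepresentation $\Q\subset W\subset\Q[P]$. So these are the Ext groups of the exact category. It follows that our functor is fully faithful, and that $\Ext^n=0$ for $n>\dim U$.

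Every $M$ has a left resolution by objects $W\otimes R$, beginning with $M\otimes R\to M$. By the vanishing just noted, $M$ is a direct summand of a long enough truncation of this resolution. The last assertion holds because the bounded derived category of an idempotent complete exact category is idempotent complete \cite{BS}.
\end{proof}

\begin{theorem}\label{thm.goodwillie}
Let $\alpha$ be in the kernel of $HN_0(\sD_P\otimes B)\to HN_0(\sD_P)$. There are an integer $r>0$ and representations $M^+,M^-$ of $P$ on free $B$-modules such that $r\alpha=\ch(M^+)-\ch(M^-)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.morita} it is enough to prove that $\Psi(\sD_P)=0$. Let $P_0\subset P$ be the inverse image of the upper triangular subgroup of $G$. The quotient $P/P_0$ is a product of flag varieties, so $R\Gamma(P/P_0,\Oh)=\Q$. Restriction to $P_0$ followed by derived induction is then the identity, and $\sD_P$ is a retract of $\sD_{P_0}$.

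Write $P_0=T\ltimes U_0$, with $T$ a split torus and $U_0$ unipotent. Let $\Lambda$ be the enveloping algebra of $\operatorname{Lie}U_0$, graded by the characters of $T$; it is Noetherian of finite global dimension. A homogeneous basis $z_1,\dots,z_n$ of $\operatorname{Lie}U_0$ adapted to the upper central series is a centralising sequence. The category of representations of $P_0$ is $\sT(\Lambda,I_n)$, and Lemma~\ref{lem.torsion} applies.
\end{proof}

\bigskip
\section{Deformations with prescribed traces}\label{sec.prescribed}

We write $(\mathsf{C}_*(R),b,\Delta)$ for the normalised Hochschild complex of an algebra $R$, where $\Delta$ is Connes' operator \cite{Lod}.

A single small extension will suffice. It comes from the failure of the Poincar\'e lemma for singularities that are not quasi-homogeneous, cf. \cite{Re}. Consider the well known example
\[\varphi=v^5+w^5+v^2w^2,\qquad B'=\Q[[v,w]]/(\varphi_v,\varphi_w),\qquad B=B'/(\varphi).\]
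In $B'$ we have $v^5=w^5=-\frac25v^2w^2$. Hence $\varphi=\frac15v^2w^2$, and the Hessian of $\varphi$ is $(400vw-44)v^2w^2$. The Hessian spans the socle of the Milnor algebra $B'$, so $B'\to B$ is a small extension with one dimensional kernel $\Q\varphi$, which we identify with $\Q$.

Choose a section $s$ as in Section~\ref{sec.char}, and denote by $e$ the residue maps to $\Q$. Define a functional $\xi$ on $\mathsf{C}_2(B)$ by
\[\xi(a_0\otimes a_1\otimes a_2)\,\varphi=e(a_0)\big(s(a_1)s(a_2)-s(a_1a_2)\big).\]
The associativity of $B'$ gives $\xi b=0$.

\begin{lemma}\label{lem.cycle}
There is $\zeta\in\mathsf{C}_2(B)$ with $b\zeta=0$ and $\xi(\zeta)=1$.
\end{lemma}

\begin{proof}
We have $d\varphi=0$ in $\Omega^1_{B'}=HH_1(B')$, so $b\zeta'=-1\otimes\varphi$ for some $\zeta'\in\mathsf{C}_2(B')$. The image $\zeta$ of $\zeta'$ in $\mathsf{C}_2(B)$ is a cycle. Let $\lambda\colon B'\to\Q$ be the functional with $\lambda s=0$ and $\lambda(\varphi)=1$, and put $\mu(a_0\otimes a_1)=e(a_0)\lambda(a_1)$. Then
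\[\mu b(a_0\otimes a_1\otimes a_2)=e(a_0)\big(e(a_1)\lambda(a_2)-\lambda(a_1a_2)+\lambda(a_1)e(a_2)\big),\]
which is the pull-back of $-\xi$ to $\mathsf{C}_2(B')$. Therefore $\xi(\zeta)=\mu(1\otimes\varphi)=1$.
\end{proof}

We now choose the group. Given finite dimensional vector spaces $W_0,W_1,W_2$, put $W_3=W_0$ and
\begin{equation}\label{eq.group}
G=\prod_{i=0}^2GL(W_i),\qquad U=\fu=\bigoplus_{i=1}^3\Hom(W_{i-1},W_i),
\end{equation}
with $U$ commutative. We regard $W_i$ as a representation $\rho_i$ of $P$ on which $U$ acts trivially. The projections $\eta_i\colon\fu\to\Hom(W_{i-1},W_i)$ are $1$-cocycles, and we set $\eta=\eta_3\eta_2\eta_1\in\CE^3(\End W_0)$.

\begin{theorem}\label{thm.prescribed}
For this group there are an integer $r>0$ and representations $M^+,M^-$ on free $B$-modules such that, for every $k\ge1$,
\[t_k(o(M^+))-t_k(o(M^-))=r\,\de t_{k-1}(\eta)\qquad\text{in }H^2(P,S^k\fp^\vee).\]
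\end{theorem}

\begin{proof}
Let $\Lambda$ be the enveloping algebra of $\fp$. A representation $M$ of $P$ on a projective right module over an algebra $R$ gives a homomorphism $\Lambda\to\End_R(M)$. Composing with the generalised trace, we get a map $M_*\colon HH_*(\Lambda)\to HH_*(R)$.

We first check that $M_*$ is determined by $\ch(M)$. The mixed complex of a tensor product of DG-categories is naturally quasi-isomorphic to the tensor product of their mixed complexes \cite{Ka1,CT}. So the forgetful functor $\Lambda\otimes\sD_P\to\operatorname{Perf}(\Q)$ gives a pairing between $HH_i(\Lambda)$ and $HH_{-i}(\sD_P)$. Moreover, by Lemma~\ref{lem.morita}, the class $\ch(M)$ has an image in
\[HH_0(\sD_P\otimes R)=\bigoplus_iHH_{-i}(\sD_P)\otimes HH_i(R).\]
In the Morita category, the bimodule $M$ is the composite of $\Id\otimes M\colon\Lambda\to\Lambda\otimes\sD_P\otimes R$ with the forgetful functor tensored with $R$. Hence $M_*$ is the contraction with this image.

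Next we construct a morphism of mixed complexes. The cocycle $\eta_i$ makes $V_i=W_i\oplus W_{i-1}$ an extension of $W_{i-1}$ by $W_i$. Let $R$ be the image of $\Lambda$ in $\prod_i\End(V_i)$. The diagonal entries of an element of $R$ give homomorphisms $\rho_i\colon R\to\End(W_i)$. The corner entries give maps $D_i\colon R\to\Hom(W_{i-1},W_i)$ with
\[D_i(aa')=\rho_i(a)D_i(a')+D_i(a)\rho_{i-1}(a').\]
It follows that the functional
\[c(a_0\otimes a_1\otimes a_2\otimes a_3)=\Tr\big(\rho_0(a_0)D_3(a_1)D_2(a_2)D_1(a_3)\big)\]
on $\mathsf{C}_3(R)$ satisfies $cb=0$. Define $\psi\colon\mathsf{C}_*(R)\to\mathsf{C}_*(B)$ by
\[\psi(a)=c(\Delta a)\,\zeta\quad\text{in degree }2,\qquad\psi(a)=c(a)\,\Delta\zeta\quad\text{in degree }3,\]
and by zero in the other degrees. From $cb=0$, $b\zeta=0$, $\Delta^2=0$ and $b\Delta=-\Delta b$, we get $b\psi=\psi b=0$ and $\Delta\psi=\psi\Delta$. So $\psi$ is a morphism of mixed complexes, and its composite with $\mathsf{C}_*(B)\to\mathsf{C}_*(\Q)=\Q$ is zero.

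The group $P$ acts on the right module $R$ by left multiplication. For this representation, $R_*$ is the map induced by $\Lambda\to R$. Apply Theorem~\ref{thm.goodwillie} to $\alpha=(\Id\otimes\psi)\ch(R)$. By the first part of the proof, $M^+_*-M^-_*=r\psi R_*$. By Lemma~\ref{lem.cycle}, we obtain
\begin{equation}\label{eq.hochschild}
\xi M^+_*-\xi M^-_*=r\,cR_*\Delta\qquad\text{on }HH_2(\Lambda).
\end{equation}

It remains to translate this identity. Extending cochains from $\fu$ to $\fp$ through $p\mapsto p_{\fu}$ gives a map $H^*(P,S^k\fp^\vee)\to H^*(\fp,S^k\fp^\vee)$, which is injective as one sees by restricting to $\fu$. The target is dual to $H_*(\fp,S^k\fp)$, where a cochain $z$ takes the value $z(p_1,\dots,p_n)(p)$ on the chain $\beta=\frac{p^k}{k!}\otimes p_1\wedge\dots\wedge p_n$. Put
\begin{align*}
\varepsilon\beta&=\sum_{\sigma}\operatorname{sgn}(\sigma)\,\frac{p^k}{k!}\otimes p_{\sigma(1)}\otimes\dots\otimes p_{\sigma(n)}\in\mathsf{C}_n(\Lambda),\\
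d\beta&=\frac{p^{k-1}}{(k-1)!}\otimes p\wedge p_1\wedge\dots\wedge p_n.
\end{align*}
Then $\varepsilon$ is a chain map, and $d$ is the transpose of $\de$. By a theorem of Kassel \cite{Ka2} (see also \cite[Section~3.3]{Lod}), $\Delta\varepsilon$ and $\varepsilon d$ induce the same map $H_*(\fp,S^k\fp)\to HH_{*+1}(\Lambda)$. For $k=1$ this is immediate, since the two maps agree on chains.

By the definition of $c$ we have $cR_*\varepsilon=t_{k-1}(\eta)$ on $S^{k-1}\fp\otimes\bigwedge^3\fp$. For a representation $M=W\otimes B$, the definition of $\xi$ gives
\[\xi M_*(a_0\otimes a_1\otimes a_2)\,\varphi=\Tr\Big(\rho(a_0)\big(s\rho_B(a_1)\,s\rho_B(a_2)-s\rho_B(a_1a_2)\big)\Big).\]
Comparing with \eqref{eq.o}, we find $\xi M_*\varepsilon=t_k(o(M))$ on $S^k\fp\otimes\bigwedge^2\fp$. The theorem follows by composing \eqref{eq.hochschild} with $\varepsilon$.
\end{proof}

\bigskip
\section{Obstructions and the Leray differential}

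We return to a Lie pair $(\sL,\sA)$ over an arbitrary field $\K$ of characteristic $0$.

\begin{definition}
We denote by $\Ob_k\subset E_1^{k,k+2}$ the set of classes $(\tau_k\otimes\lambda)(\ob(\sE_B))$. Here $\sE_B$ is any deformation of any locally free $\sA$-module on $X$, the obstruction is taken along any small extension $B'\to B$, and $\lambda$ is any linear functional on its kernel.
\end{definition}

Thus $\Ob_k=0$ if and only if $\tau_k$ annihilates every obstruction of every locally free $\sA$-module. The set $\Ob_k$ is a vector subspace. Indeed, two deformations over $B_1$ and $B_2$ can be extended to $B_1\times_{\K}B_2$, which contains both rings. The obstruction of their direct sum along $B_1'\times_{\K}B_2'\to B_1\times_{\K}B_2$ is the direct sum of the two obstructions, and $\tau_k$ is additive on direct sums.

\begin{theorem}\label{thm.main}
For every Lie pair, with $T_k$ defined by \eqref{eq.T}, we have
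\[\Ob_1=d_1(T_0),\qquad d_1(T_{k-1})\subset\Ob_k\subset\ker i_k\quad\text{for every }k\ge1.\]
In particular, $\tau_1$ annihilates the obstructions of all locally free $\sA$-modules if and only if $d_1(T_0)=0$. If $\sL/\sA$ has rank one, this condition is necessary and sufficient for all the maps $\tau_k$ to do so.
\end{theorem}

\begin{proof}
The inclusion $\Ob_k\subset\ker i_k$ is \cite[Thm.~8.2]{BLM}, or Corollary~\ref{cor.constant}.

Let $\sE_i$ and $y_i$ be as in \eqref{eq.T}, and take the group \eqref{eq.group} with $\dim W_i=\operatorname{rank}\sE_i$. On the affine model, each $y_i$ is represented by a closed $1$-form. The sum $\theta$ of these three forms defines a $P$-structure, because $\fu$ is abelian, and $\chi(\eta)=y_3y_2y_1$. Extend to $\K$ the scalars of the rings and representations of Theorem~\ref{thm.prescribed}. Then $M^+_\theta$ and $M^-_\theta$ are deformations of locally free $\sA$-modules on $X$. By \eqref{eq.obchi} and Lemma~\ref{lem.char},
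\[\tau_k(\ob(M^+_\theta))-\tau_k(\ob(M^-_\theta))=r\,\chi_k\de t_{k-1}(\eta)=r\,d_1\tau_{k-1}(y_3y_2y_1).\]
Since $\Ob_k$ is a subspace, it contains $d_1(T_{k-1})$.

We now prove that $\Ob_1\subset d_1(T_0)$. Let $\sE_B$ be a deformation of a module $(\sE,\nabla)$ of rank $m$, and let $B'\to B$ be any small extension, with kernel $J$ and section $s$. On the affine model, $\sE_B=(\sE\otimes B,\nabla+\theta)$ with $\theta\in\Omega^1(\sA)\otimes\END(\sE)\otimes\fm_B$. This is a $P$-structure for the group with $G=GL_m$ and $\fu=\mathfrak{gl}_m\otimes\fm_B$.

Extend $\nabla$ to an $\sL$-connection with curvature $R$, and extend $s\theta$ to a form $x\in\Omega^1(\sL)\otimes\END(\sE)\otimes\fm_{B'}$. If $R_x$ is the curvature of $\nabla+x$, the Chern--Simons formula reads
\begin{equation}\label{eq.cs}
\tfrac12\Tr(R_x^2)-\tfrac12\Tr(R^2)=d\Tr\left(Rx+\tfrac12x\nabla x+\tfrac13x^3\right).
\end{equation}
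As in the proof of Theorem~\ref{thm.family}, the left side lies in $\sG_1$ and represents $\tau_1(\ob(\sE_B))$ modulo $\sG_2$. After restriction to $\sA$ we have $R=0$, and $\nabla x+x^2$ has coefficients in $J$, so that $x\nabla x=-x^3$. The form being differentiated in \eqref{eq.cs} therefore restricts to $-\frac16\Tr((s\theta)^3)$. By the definition of $d_1$,
\[\tau_1(\ob(\sE_B))=-\tfrac16\,d_1\big[\Tr((s\theta)^3)\big]\qquad\text{in }E_1^{1,3}\otimes B'.\]

Extend a given functional $\lambda$ from $J$ to $B'$. We must show that the class of $\lambda\Tr((s\theta)^3)$ belongs to $T_0$. Consider the $G$-invariant cochain on $\fu$
\[z(u_1,u_2,u_3)=\sum_\sigma\operatorname{sgn}(\sigma)\,\lambda\Tr\big(s(u_{\sigma(1)})s(u_{\sigma(2)})s(u_{\sigma(3)})\big).\]
Since $\fm_{B'}J=0$, its pull-back to $\mathfrak{gl}_m\otimes\fm_{B'}$ is a multiple of the Cartan cocycle of the invariant form $\lambda\Tr(uu')$. So $z$ is a cocycle, and our class is $\chi(z)$. Every class of positive degree in $H^*(P,W)$ vanishes in some larger finite dimensional representation. By dimension shifting, $[z]\in H^3(P,\K)$ is then a product of three classes in groups $\Ext^1_P$ of finite dimensional representations. As $\chi$ preserves products, $\chi(z)\in T_0$.

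For the last assertion, $\Ob_0=0$ because $i_0$ is the identity, and $E_1^{k,k+2}=0$ for $k>\operatorname{rank}\sL/\sA$.
\end{proof}

Since $\ker i_1=d_1(\HH^3(\sA))$, the theorem identifies the part of this kernel that is met by obstructions. Over a point it is the whole kernel.

\begin{corollary}\label{cor.point}
For a pair $\fa\subset\fl$ of finite dimensional Lie algebras, $\Ob_1=\ker i_1$. Thus $\tau_1$ annihilates the obstructions of all finite dimensional $\fa$-modules if and only if $d_1\colon H^3(\fa)\to H^3(\fa,(\fl/\fa)^\vee)$ is zero.
\end{corollary}

\begin{proof}
Let $\mathfrak{r}$ be the radical of $\fa$, and put $\mathfrak{s}=\fa/\mathfrak{r}$. By a theorem of Hochschild \cite{Ho2}, restriction identifies the cohomology of $\fa$ computed among locally finite modules with $H^*(\mathfrak{r})^{\fa}$. By dimension shifting, $T_0$ therefore maps onto $H^3(\mathfrak{r})^{\fa}$. By the Hochschild--Serre spectral sequence and Whitehead's lemmas, the kernel of $H^3(\fa)\to H^3(\mathfrak{r})^{\fa}$ is the image of $H^3(\mathfrak{s})$. It remains to show that $d_1$ vanishes on this image.

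A class in $H^3(\mathfrak{s})$ is represented by the Cartan cocycle of an invariant symmetric form $\langle-,-\rangle$. Extend the projection $\fa\to\mathfrak{s}$ to a linear map $\fl\to\mathfrak{s}$. This is a $1$-form with curvature $\Phi\in\sG_1\otimes\mathfrak{s}$. Its Chern--Simons form restricts on $\fa$ to a non-zero multiple of the Cartan cocycle, and has differential $\langle\Phi,\Phi\rangle\in\sG_2$.
\end{proof}

\begin{example}
Let $\fa=\K^3$ be abelian, and let $\fl=\K h\ltimes\fa$ with $[h,a]=a$ for $a\in\fa$. The Bott connection is trivial, so $E_1^{1,3}=\bigwedge^4\fl^\vee$. For a basis $\omega_1,\omega_2,\omega_3$ of $\fa^\vee$ we have
\[d_1(\omega_1\omega_2\omega_3)=-3h^\vee\omega_1\omega_2\omega_3\ne0.\]
Hence some triple of commuting matrices has an obstruction that is not annihilated by $\tau_1$. No Lie algebra of smaller dimension gives such an example for any $k$, since then $E_1^{k,k+2}=0$ for all $k\ge1$.
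\end{example}

\begin{example}\label{ex.kodaira}
Let $\K=\mathbb{C}$, and let $g\colon Z\to S$ be a Kodaira fibration, that is, a smooth non-isotrivial family of projective curves over a smooth projective curve. The bundle $V=g_*\Omega^1_{Z/S}$ has positive degree \cite[III.18 and V.14]{BHPV}, so $V^\vee$ is not nef. After a finite base change, $V$ thus has a line subbundle of positive degree. After a second one, extracting a root of a section of a power of this line bundle, $V$ has a non-zero section $\omega$ that vanishes at some point. Such a section cannot be horizontal for the Gauss--Manin connection $\nabla^{GM}$.

Let $F$ be an elliptic curve, and let $\alpha,\beta$ be a basis of $H^1_{dR}(F)$. Consider the projective threefold $X=Z\times F$, the smooth morphism $f\colon X\to S$, and the pair $(\Theta_X,\Theta_f)$, where $\Theta_f$ is the relative tangent sheaf. The three classes $\omega,\alpha,\beta$ belong to $\HH^1(\Theta_f)$, so $y=\omega\alpha\beta\in T_0$. By the Katz--Oda description of the Gauss--Manin connection \cite{KO}, the image of $d_1y$ in $H^0(S,\Omega^1_S\otimes R^3f_*\Omega^*_{X/S})$ is $(\nabla^{GM}\omega)\alpha\beta$, which is non-zero by the K\"unneth formula. So the Leray spectral sequence does not degenerate at $E_1$. Moreover, by Theorem~\ref{thm.main}, some vector bundle with a flat relative connection on $X$ has an obstruction that is not annihilated by $\tau_1$.

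For $k\ge1$, replace $f$ by $f\times\Id\colon X\times\mathbb{P}^{k-1}\to S\times\mathbb{P}^{k-1}$. The pull-back of $\Oh(1)$ is a module over the relative tangent sheaf, and its Atiyah class is a non-zero multiple of the hyperplane class $H$. Then $H^{k-1}y\in T_{k-1}$, and $d_1(H^{k-1}y)=H^{k-1}d_1y\ne0$. Hence $\Ob_k\ne0$ for this pair.
\end{example}

\begin{remark}
Corollary~\ref{cor.point} does not extend to all Lie pairs. Let $F$ be a simply connected complex projective manifold with $b_3(F)\ne0$, and let $f\colon X=F\times\mathbb{A}^1\to\mathbb{A}^1$ be the projection. A locally free $\Theta_f$-module is trivial on the fibres, and so is pulled back from $\mathbb{A}^1$. Extensions of such modules split, and $T_0=0$. On the other hand, $d_1$ acts on $\HH^3(\Theta_f)=H^3_{dR}(F)[t]$ as differentiation in $t$, so $i_1$ is not injective. The condition $d_1(T_0)=0$ is therefore strictly weaker than the injectivity of $i_1$.
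\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} C. Arias Abad and M. Crainic, \emph{Representations up to homotopy of Lie algebroids}, J. Reine Angew. Math. 663 (2012), 91--126.

\bibitem{BS} P. Balmer and M. Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra 236 (2001), 819--834.

\bibitem{ChS} R. Bandiera, E. Lepri and M. Manetti, \emph{$L_\infty$ liftings of semiregularity maps via Chern--Simons classes}, arXiv:2111.12985.

\bibitem{BLM} R. Bandiera, E. Lepri and M. Manetti, \emph{Semiregularity maps and deformations of modules over Lie algebroids}, arXiv:2208.00694, version dated 6 September 2023.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer (2004).

\bibitem{BL} P. Batakidis and S. Lavau, \emph{Atiyah classes of Lie algebroid homotopy modules}, arXiv:2406.05204.

\bibitem{Bloch} S. Bloch, \emph{Semi-regularity and de Rham cohomology}, Invent. Math. 17 (1972), 51--66.

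\bibitem{BF} R.-O. Buchweitz and H. Flenner, \emph{A semiregularity map for modules and applications to deformations}, Compositio Math. 137 (2003), 135--210.

\bibitem{CSX} Z. Chen, M. Sti\'enon and P. Xu, \emph{From Atiyah classes to homotopy Leibniz algebras}, Comm. Math. Phys. 341 (2016), 309--349.

\bibitem{CT} D.-C. Cisinski and G. Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}, J. K-Theory 9 (2012), 201--268.

\bibitem{ES} E. Elmanto and V. Sosnilo, \emph{On nilpotent extensions of $\infty$-categories and the cyclotomic trace}, arXiv:2010.09155.

\bibitem{Goo} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986), 347--402.

\bibitem{Ho1} G. Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. 5 (1961), 492--519.

\bibitem{Ho2} G. Hochschild, \emph{Lie algebra cohomology and affine algebraic groups}, Illinois J. Math. 18 (1974), 170--176.

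\bibitem{KT} F. Kamber and P. Tondeur, \emph{Foliated bundles and characteristic classes}, Lecture Notes in Math. 493, Springer (1975).

\bibitem{Ka1} C. Kassel, \emph{Cyclic homology, comodules, and mixed complexes}, J. Algebra 107 (1987), 195--216.

\bibitem{Ka2} C. Kassel, \emph{L'homologie cyclique des alg\`ebres enveloppantes}, Invent. Math. 91 (1988), 221--251.

\bibitem{KO} N. Katz and T. Oda, \emph{On the differentiation of De Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. 8 (1968), 199--213.

\bibitem{Ke} B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999), 1--56.

\bibitem{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019), 877--930.

\bibitem{Lod} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss. 301, Springer (1998).

\bibitem{Low} W. Lowen, \emph{Obstruction theory for objects in abelian and derived categories}, Comm. Algebra 33 (2005), 3195--3223.

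\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc. (2001).

\bibitem{Perry} A. Perry, \emph{The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.

\bibitem{Pri} J. P. Pridham, \emph{Semiregularity as a consequence of Goodwillie's theorem}, arXiv:1208.3111.

\bibitem{Qu} D. Quillen, \emph{Superconnections and the Chern character}, Topology 24 (1985), 89--95.

\bibitem{Re} H.-J. Reiffen, \emph{Das Lemma von Poincar\'e f\"ur holomorphe Differentialformen auf komplexen R\"aumen}, Math. Z. 101 (1967), 269--284.

\bibitem{Ri} G. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. 108 (1963), 195--222.

\bibitem{RS} P. Roberts and V. Srinivas, \emph{Modules of finite length and finite projective dimension}, Invent. Math. 151 (2003), 1--27.

\bibitem{We} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989), 461--488.

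\end{thebibliography}

\end{document}
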